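# Projective modules over the quantum projective line: a Fredholm index proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheu classified the finitely generated projective modules over the C\*-algebra of the quantum projective line $\mathbb P^1(\mathcal T)$. We give a one-page proof of this classification. It uses only the elementary properties of the Fredholm index and the triviality of complex vector bundles over the circle. We also recover the cancellation law, the ordered $K$-theory, the identification of the quantum line bundles, and the parallel classification for the generic Podleś spheres.

## 1. The theorem and its history

### Notation

Let $\mathbb N=\{0,1,2,\dots\}$, let $H=\ell^2(\mathbb N)$, and let $\mathcal K$ be the algebra of compact operators on $H$. Let $S$ be the unilateral shift. For $k\in\mathbb N$, the projection $P_k=1-S^kS^{*k}$ has rank $k$. The Toeplitz algebra $\mathcal T=C^*(S)$ has a surjective symbol map $\sigma:\mathcal T\to C(\mathbb T)$, with $\sigma(S)=z$ and kernel $\mathcal K$.

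The quantum projective line, also called the mirror quantum sphere [5, 6], has the C\*-algebra
$$
A=C(\mathbb P^1(\mathcal T))=\{(a_1,a_2)\in\mathcal T\oplus\mathcal T:\ \sigma(a_2)(z)=\sigma(a_1)(\bar z)\ \text{ for all }z\in\mathbb T\}.\tag{1}
$$
In Section 4 we check that this agrees with its description as a fixed-point algebra of the Heegaard quantum 3-sphere.

For $a\in A$ put $\sigma(a)=\sigma(a_1)$. The element $w=(S,S^*)\in A$ has symbol $z$, so there is an exact sequence
$$
0\longrightarrow\mathcal K\oplus\mathcal K\longrightarrow A\overset{\sigma}{\longrightarrow}C(\mathbb T)\longrightarrow0.\tag{2}
$$
In particular, $A$ is generated by $\mathcal K\oplus\mathcal K$ and $w$. It is thus the same algebra of operators on $H\oplus H$ as the one used in [12].

A *projection over $A$* is a projection in some $M_N(A)$. We write $\boxplus$ for the diagonal sum of matrices and $1_n$ for the unit of $M_n(A)$, with $1_0$ the empty matrix. We write $p\sim q$ if $v^*v=p$ and $vv^*=q$ for some rectangular matrix $v$ over $A$.

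As for any unital C\*-algebra, $\sim$ is the same as unitary equivalence after padding with zeros. The map $p\mapsto A^Np$ identifies the equivalence classes with the isomorphism classes of finitely generated projective left modules [3].

For $n\ge1$ and $d\in\mathbb Z$, put
$$
p_{n,d}=\begin{cases}1_n\boxplus(P_d,0),&d\ge0,\\ 1_{n-1}\boxplus(1-P_{|d|},1),&d<0.\end{cases}
$$

**Theorem 1** (Sheu [12, Theorem 2]). *Every projection over $A$ is equivalent to exactly one of*
$$
(P_m,P_l)\quad(m,l\in\mathbb N),\qquad\qquad p_{n,d}\quad(n\ge1,\ d\in\mathbb Z).
$$
*The monoid of equivalence classes has the addition rules*
$$
\begin{aligned}
(P_m,P_l)\boxplus(P_{m'},P_{l'})&\sim(P_{m+m'},P_{l+l'}),\\
(P_m,P_l)\boxplus p_{n,d}&\sim p_{n,\,d+m+l},\\
p_{n,d}\boxplus p_{n',d'}&\sim p_{n+n',\,d+d'}.
\end{aligned}\tag{3}
$$

### Previous work

Hajac, Matthes and Szymański [6] found the sequence (2) and the $K$-groups of $A$. They also distinguished the quantum line bundles by an index pairing. These results concern stable equivalence.

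The classification up to isomorphism is due to Sheu [12], whose proof is the only one I know of. His later work in higher dimensions [13] cites it for the complete solution in dimension one. After realizing $A$ as a groupoid algebra, the proof proceeds as follows.

1. It computes $K_0(A)$ from the six-term exact sequence, in order to distinguish the representatives.
2. It conjugates an arbitrary projection to one with constant symbol.
3. It approximates the compact part by finite matrices and diagonalizes the result.
4. It reduces the diagonal projection to a representative. This takes several rounds of block exchanges and a conjugation built from powers of $w$, with cases according to signs.

The generic Podleś sphere has a graph C\*-algebra [8], so its monoid can also be obtained from the general theorem of Ara, Moreno and Pardo [1]. That theorem does not cover $A$, which is not a graph algebra [6, 10].

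### What is new

The new contribution is the proof in Section 2. We compare two projections directly, by lifting an isomorphism between their symbols to an *arbitrary* matrix over $A$. The lift is a pair of Fredholm operators, and it can be corrected to an equivalence whenever both indices vanish. Changing the isomorphism changes the pair of indices by $(-k,k)$, so only their sum matters.

This one argument replaces all four steps above. It needs no $K$-theory, no lifting of unitaries, no approximation and no reduction of matrices to normal form. It also explains the shape of the answer: in rank zero there is no isomorphism to change, so both indices survive.

The tools are classical. The invariant is a variant of the essential codimension of Brown, Douglas and Fillmore [4]. The comparison with the bilateral shift in Lemma 3 is the idea behind the Fredholm module in [6, §3], whose authors thank E. Wagner for it.

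## 2. Proof of Theorem 1

We use two standard facts.

**(F)** An operator between Hilbert spaces that is invertible modulo compact operators is Fredholm. The index $\dim\ker-\dim\operatorname{coker}$ is additive under products and direct sums, changes sign under adjoints, and is unchanged by compact perturbations. See, for example, [9].

**(B)** Complex vector bundles over the circle are trivial. That is, if $e\in M_N(C(\mathbb T))$ is a projection of pointwise rank $n$, then $f^*f=e$ and $ff^*=1_n$ for some $n\times N$ matrix $f$ over $C(\mathbb T)$. (Cut the circle open, choose an orthonormal frame over the interval, and match its ends using a path in $U(n)$.)

Let $p\in M_N(A)$ and $q\in M_M(A)$ be projections. An *essential equivalence* $x:p\to q$ is an $M\times N$ matrix over $A$ with
$$
x=qxp,\qquad\sigma(x^*x)=\sigma(p),\qquad\sigma(xx^*)=\sigma(q).
$$
We regard its two components as operators $x_i:p_iH^N\to q_iH^M$. Each has $x_i^*$ as an inverse modulo compact operators, so we can define
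$$
\operatorname{ind}x=(\operatorname{ind}x_1,\operatorname{ind}x_2)\in\mathbb Z^2.
$$
Composites, adjoints and diagonal sums of essential equivalences are essential equivalences, and their indices obey the rules in (F).

**Lemma 2.** *If some essential equivalence $x:p\to q$ has index $(0,0)$, then $p\sim q$.*

*Proof.* The spaces $\ker x_i\subset p_iH^N$ and $\ker x_i^*\subset q_iH^M$ have the same finite dimension. Choose an isomorphism $t_i$ from the first onto the second, and extend it by zero on the orthogonal complement. Then $t=(t_1,t_2)$ is a matrix over $\mathcal K\oplus\mathcal K\subset A$.

The matrix $y=x+t$ satisfies $y=qyp$, and both operators $y_i:p_iH^N\to q_iH^M$ are bijective. The partial isometry $v$ in the polar decomposition of $y$ therefore satisfies $v^*v=p$ and $vv^*=q$. It is a matrix over $A$, because $v=y\,(y^*y+1_N-p)^{-1/2}$. ∎

**Lemma 3.** *For $n\ge1$, the indices of essential equivalences $1_n\to1_n$ are exactly the pairs $(-k,k)$ with $k\in\mathbb Z$.*

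*Proof.* The matrices $w^k\boxplus1_{n-1}$ with $k\ge0$, and their adjoints, realize all these pairs.

For the converse, note that $w$ differs by a rank-one operator from the unitary
$$
U=\begin{pmatrix}S&P_1\\0&S^*\end{pmatrix}\quad\text{on }H\oplus H,
$$
which is the bilateral shift. So the two representations $a\mapsto a$ and $a\mapsto\sigma(a)(U)$ of $A$ agree modulo compact operators on the generators $w$ and $\mathcal K\oplus\mathcal K$. Hence they agree modulo compact operators on all of $A$.

If $x:1_n\to1_n$ is an essential equivalence, then $\sigma(x)$ is unitary. Applying the preceding observation entrywise, we see that $x_1\oplus x_2$ is a compact perturbation of the unitary $\sigma(x)(U)$. Thus $\operatorname{ind}x_1+\operatorname{ind}x_2=0$. ∎

**Proof of Theorem 1.**

*The invariants.* Let $p$ be a projection over $A$. Its *rank* $n=\operatorname{rk}p$ is the pointwise rank of $\sigma(p)$. There is an essential equivalence $x:p\to1_n$: take $f$ from (B) with $e=\sigma(p)$, lift its entries to $A$, and multiply on the right by $p$. Define the *charge* of $p$ by
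$$
c(p)=\operatorname{ind}x_1+\operatorname{ind}x_2.
$$
If $x'$ is another choice, Lemma 3 applied to $x'x^*$ shows that $x'$ gives the same value. For $n=0$ there is only one choice, the map to the zero space.

Rank and charge are additive under $\boxplus$. They are invariant under $\sim$, because a partial isometry implementing $p\sim q$ is an essential equivalence of index $(0,0)$.

The definition gives $c(1_n)=0$ and $c(P_m,P_l)=m+l$. For $p=(1-P_k,1)$, the inclusion $x=p:p\to1_1$ has index $(-k,0)$, so $c(p)=-k$. Hence $p_{n,d}$ has rank $n$ and charge $d$.

*Positive rank.* Suppose that $p$ and $q$ have the same rank $n\ge1$ and the same charge. Choose essential equivalences $x:p\to1_n$ and $y:q\to1_n$. The coordinates of $\operatorname{ind}y-\operatorname{ind}x$ sum to zero. By Lemma 3, this pair is the index of some $u:1_n\to1_n$. Then
$$
y^*ux:p\to q
$$
has index $(0,0)$, and $p\sim q$ by Lemma 2. So every projection of positive rank is equivalent to exactly one $p_{n,d}$.

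*Rank zero.* If $\sigma(p)=0$, then $p_1$ and $p_2$ are compact projections. Their ranges have finite dimensions $m$ and $l$, which are invariant under $\sim$. The zero matrix is an essential equivalence $p\to(P_m,P_l)$ of index $(0,0)$. So $p\sim(P_m,P_l)$ by Lemma 2.

*Addition.* The first rule in (3) holds because dimensions add. The other two hold because rank and charge add. ∎

## 3. Cancellation and $K$-theory

The following corollary, together with (2), recovers Theorem 1 and Corollaries 1 and 2 of [12].

**Corollary 4.**

1. *If $p\boxplus r\sim q\boxplus r$ and $\operatorname{rk}p\ge1$, then $p\sim q$. Cancellation fails in rank zero.*
2. *The map $(\operatorname{rk},c):K_0(A)\to\mathbb Z^2$ is an isomorphism. It sends $[p_{n,d}]$ to $(n,d)$ and $[(P_m,P_l)]$ to $(0,m+l)$. In particular, $[1]$ and $[(P_1,0)]$ form a basis, and the positive cone is $(\{0\}\times\mathbb N)\cup(\mathbb Z_{>0}\times\mathbb Z)$.*
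3. *$K_1(A)=0$.*

*Proof.* (1) By additivity, $p$ and $q$ have the same rank and charge, so $p\sim q$. The rank-zero projections $(P_1,0)$ and $(0,P_1)$ are inequivalent, but they become equivalent after adding $1_1$.

(2) The values were computed in Section 2, and they show that the map is onto. If $p$ and $q$ have the same rank and charge, then $p\boxplus1_1\sim q\boxplus1_1$, so the map is injective. The positive cone is the image of the list in Theorem 1.

(3) Since $K_1(\mathcal K\oplus\mathcal K)=0$, the $K$-theory sequence of (2) identifies $K_1(A)$ with the kernel of the index map $K_1(C(\mathbb T))=\mathbb Z\cdot[z]\to\mathbb Z^2$. This map sends $[z]$ to $\operatorname{ind}w=(-1,1)$, so it is injective. ∎

## 4. The quantum line bundles

The C\*-algebra $C(\mathbb S^3_H)$ of the Heegaard quantum sphere is the pullback of $\mathcal T\otimes C(\mathbb T)$ and $C(\mathbb T)\otimes\mathcal T$ over $C(\mathbb T^2)$ [2, 7]. It consists of the pairs $(F,G)$ of continuous functions $\mathbb T\to\mathcal T$ with
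$$
\sigma(F(\eta))(\xi)=\sigma(G(\xi))(\eta)\qquad(\xi,\eta\in\mathbb T).\tag{4}
$$
Let $\gamma_\lambda$ be the automorphism of $\mathcal T$ with $\gamma_\lambda(S)=\lambda S$. The diagonal circle action is given by $(\alpha_\lambda F)(\eta)=\gamma_\lambda(F(\lambda\eta))$, and likewise for $G$. The quantum line bundle of degree $k\in\mathbb Z$ is
$$
L_k=\{b\in C(\mathbb S^3_H):\ \alpha_\lambda(b)=\lambda^kb\ \text{ for all }\lambda\in\mathbb T\}.
$$

The invariant pairs are those of the form $F(\eta)=\gamma_{\bar\eta}(a_1)$, $G(\xi)=\gamma_{\bar\xi}(a_2)$. For such a pair, (4) reads $\sigma(a_1)(\xi\bar\eta)=\sigma(a_2)(\bar\xi\eta)$, which is the condition in (1). So evaluation at $1$ identifies $L_0$ with $A$, and every $L_k$ is a left $A$-module.

**Theorem 5** (Sheu [12, Theorem 4 and Corollary 5]). *The module $L_k$ is isomorphic to the projective module defined by $p_{1,-k}$. Consequently, every finitely generated projective left $A$-module of rank $n\ge1$ is isomorphic to $A^{n-1}\oplus L_k$ for exactly one $k\in\mathbb Z$.*

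*Proof.* We use the standard "bra-ket" argument, which Wagner [14] applies to the Podleś sphere. Suppose that $v$ is a column of $N$ elements of $L_k$ with $v^*v=1$. Then $vv^*$ is a projection over $A$, and $b\mapsto bv^*$ is a module isomorphism $L_k\to A^Nvv^*$ with inverse $a\mapsto av$. It remains to exhibit $v$.

Let $s=(\eta\mapsto S,\ \xi\mapsto\xi1)$. This is an isometry in $L_1$, and $s^js^{*j}=(1-P_j,1)$ for $j\ge0$. For $k\ge0$, take $v=s^k$.

For $k=-j<0$, let $r=(\eta\mapsto\eta^{-j}P_j,\ 0)\in L_{-j}$. Then $r^*r=rr^*=(P_j,0)$ and $rs^j=0$. Hence the column
$$
v=\begin{pmatrix}s^{*j}\\ r\end{pmatrix}
$$
satisfies $v^*v=1$ and $vv^*=1_1\boxplus(P_j,0)=p_{1,j}$.

The last assertion follows from Theorem 1, since $A^{n-1}\oplus L_k$ has rank $n$ and charge $-k$. ∎

## 5. The generic Podleś spheres

The C\*-algebra of a generic Podleś sphere $\mathbb S^2_{\mu c}$ is isomorphic to
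$$
A'=\{(a_1,a_2)\in\mathcal T\oplus\mathcal T:\ \sigma(a_1)=\sigma(a_2)\}.
$$
This description, from [11], is also the starting point in [12]. The algebra $A'$ fits into an exact sequence of the form (2), and the projections $(P_m,P_l)$ and $p_{n,d}$ are defined over it.

**Theorem 6** (Sheu [12, Theorem 3 and Corollaries 3 and 4]). *Theorem 1 holds for $A'$, with the middle rule of (3) replaced by*
$$
(P_m,P_l)\boxplus p_{n,d}\sim p_{n,\,d+m-l}.
$$
*In particular, $p_{n,-k}\sim1_n\boxplus(0,P_k)$ for $k\ge 0$. Cancellation holds in positive rank and fails in rank zero. There is an isomorphism $K_0(A')\cong\mathbb Z^2$ sending $[p_{n,d}]$ to $(n,d)$ and $[(P_m,P_l)]$ to $(0,m-l)$. The positive cone is $\mathbb N\times\mathbb Z$.*

*Proof.* Lemma 2 holds with the same proof. In place of Lemma 3, the indices of essential equivalences $x:1_n\to1_n$, for $n\ge1$, are exactly the pairs $(k,k)$. Indeed, $x_1-x_2$ is compact, so the two indices agree. All such pairs are realized by the powers of $(S,S)\boxplus1_{n-1}$ and their adjoints.

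Accordingly, define $c(p)=\operatorname{ind}x_1-\operatorname{ind}x_2$ for an essential equivalence $x:p\to1_n$. Then $c(p_{n,d})=d$ and $c(P_m,P_l)=m-l$. Equality of charges now means that $\operatorname{ind}y-\operatorname{ind}x$ has the form $(k,k)$. With these changes, the proofs of Theorem 1 and of Corollary 4(1) and (2) apply. For the failure of cancellation in rank zero, use the projections $(P_1,P_1)$ and $0$. ∎
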